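\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lopt}{\lambda_{\mathrm{opt}}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\RE}{\mathrm{CPMRE}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sg}{\varsigma}

\title[Domination without conditional monotonicity]{Poisson domination and contact processes in random environments without conditional monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stover showed that a monotone Markov-modulated Poisson process dominates a Poisson process whose rate is a principal eigenvalue, provided that it is downward conditionally monotone. We remove this condition. For nonmonotone environments the eigenvalue can exceed the optimal rate by an arbitrarily large factor, and we find the limit of the optimal rate under fast switching for every irreducible environment. We then show that a contact process in any sufficiently fast finite environment, on any graph of bounded degree, lies between two standard contact processes whose rates differ from the averaged rates by an explicit error of optimal order. This gives asymptotically sharp survival and extinction criteria with no monotonicity assumption, and proves a conjecture of Broman. We also correct Stover's survival criterion, which fails on $\Z$.
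\end{abstract}

\maketitle

\section{Introduction}

In the contact process of Harris \cite{Harris}, an infection crosses each edge of a graph at rate $\lambda$ and infected sites recover at rate $\delta$. We denote it by $\CP(\lambda,\delta)$ and refer to \cite{IPS,SIS} for its theory. In the contact process in a multitype random environment (CPMRE), each site carries an independent finite Markov chain which sets its infection and recovery rates. The infection attempts and recoveries at a site then form Markov-modulated Poisson processes (MMPPs). We ask how closely these can be compared with Poisson processes, and how closely the CPMRE can be compared with $\CP(\lambda,\delta)$.

Broman \cite{Broman} found the largest Poisson rate dominated by a two-state MMPP. Building on \cite{LS}, he also treated stationary discrete-time environments satisfying the FKG lattice condition. Stover \cite{Stover} recognized Broman's rate as an eigenvalue. He extended the result to monotone chains having a further property, \emph{downward conditional monotonicity} (DCM), and derived survival and extinction criteria for the CPMRE. Each criterion involves a maximal rate, so a gap remains between them however fast the environment moves.

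Broman conjectured that, in his model, the critical values on a graph of bounded degree converge under fast switching to those of the averaged process, and he proved one of the two inequalities \cite[Proposition 1.9 and the following remark]{Broman}. For two states on $\Z^d$, Blath, Hermann and Reitmeier \cite{BHR} proved convergence to the averaged process at fixed times and gave further couplings. Linker and Remenik \cite{LR} proved convergence of the critical value when the edges, rather than the sites, switch.

We first state the results. Section \ref{sec:mmpp} treats MMPPs. Section \ref{sec:cp} derives the survival and extinction criteria and examines two examples. The comparison for arbitrary environments needs a different method and is proved in Section \ref{sec:rep}.

\subsection{Main results}

Throughout, $T$ is an irreducible generator on $S=\{0,\dots,k-1\}$, $k\ge2$, with stationary distribution $\pi$. It is \emph{monotone} if each $e^{tT}$ maps increasing functions to increasing functions. Measures on $S$ are row vectors, and we write $xf=\sum_jx_jf_j$, $\bar f=\pi f$ and $D_f=\operatorname{diag}(f)$. Rate vectors are nonnegative and nonzero.

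\subsubsection{Domination for MMPPs}

Let $B$ be the chain with generator $T$ and initial law $x$. Given $B$, let $X\subset(0,\infty)$ be a Poisson process with intensity $\alpha(B_t)$. Let $Y^\lambda$ be a Poisson process of rate $\lambda$. For point processes, $Y\preceq X$ means that there is a coupling with $Y\subset X$. For laws on $S$, $\preceq$ is the usual stochastic order. Put
\[
\lopt=\sup\{\lambda\ge0: Y^\lambda\preceq X\}.
\]
By Perron--Frobenius theory, the eigenvalue $\alpha^*$ of $D_\alpha-T$ of least modulus is positive and has positive left and right eigenvectors. We write $v^*$ for the left one, normalized to be a probability vector. Then $\alpha^*=v^*\alpha$.

\begin{theorem}[Monotone MMPPs]\label{thm:mono}
Let $T$ be monotone and $\alpha$ increasing. If $v^*\preceq x$, then $Y^\lambda\preceq X$ if and only if $\lambda\le\alpha^*$. If $\alpha$ is not constant, then $v^*\preceq x$ holds for all $x$ in a neighborhood of $\pi$.
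\end{theorem}

Theorem 1.6(i) of \cite{Stover} is the first assertion under the additional hypothesis of DCM. By Theorem 1.3 there, DCM amounts to
\[
(\alpha_j-\alpha_i)\sum_{s\le\ell}v^*_s\le\sum_{s\le\ell}(T_{is}-T_{js})\qquad\text{for all }\ell<i<j.
\]
This fails, for example, for every birth--death chain with $k\ge4$ and $\alpha_2<\alpha_3$.

One might hope to drop monotonicity as well, but there is a second obstruction. Define
\[
\rho=\inf_{n\ge1}\ \inf_{0<t_1<\dots<t_n}\Big(\E_\pi\prod_{i=1}^n\alpha(B_{t_i})\Big)^{1/n},
\qquad
\kappa(L)=\min_{i,j}\frac{(e^{LT})_{ij}}{\pi_j}.
\]
The number $\rho$ is unchanged when $T$ is replaced by $\gamma T$ with $\gamma>0$.

\begin{theorem}[General MMPPs]\label{thm:gen}
Let $T$ and $\alpha$ be arbitrary, and let $x=\pi$.
\begin{enumerate}
\item[(i)] For every $L>0$,
\[
0<\rho\,\kappa(L)\,e^{-L\max\alpha}\le\lopt\le\min(\rho,\alpha^*).
\]
\item[(ii)] For the generator $\gamma T$, we have $\lopt=\rho-O(\gamma^{-1}\log\gamma)$ and $\alpha^*\to\bar\alpha$ as $\gamma\to\infty$.
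\item[(iii)] If $T$ is reversible, then $\rho=\bar\alpha$, so that $\lopt/\alpha^*\to1$ in \textup{(ii)}.
\item[(iv)] There are three-state models with $\lopt<\alpha^*$, and the infimum of $\lopt/\alpha^*$ over all models is zero.
\end{enumerate}
\end{theorem}

\subsubsection{Survival and extinction}

Let $G$ be a connected graph with degrees at most $\Delta$. Its sites carry independent chains $B^x$ with generator $T$; in this context $x$ denotes a site. An infected site $x$ recovers at rate $\mu(B^x_t)$. A healthy site $x$ is infected at rate $\beta(B^x_t)$ times its number of infected neighbors. This is the child-CPMRE of \cite{Stover}. Started from a finite nonempty set, the process \emph{survives} if with positive probability it is never empty, and \emph{goes extinct} otherwise. It \emph{survives strongly} if with positive probability an initially infected site is infected at arbitrarily large times.

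For infection processes, $\preceq$ means that from any common initial set they can be coupled so that the first is contained in the second at all times. A statement holds \emph{near equilibrium} if, for some $\epsilon>0$, it holds whenever the $B^x_0$ are independent with laws within total variation distance $\epsilon$ of $\pi$.

Let $\beta^\flat=(\Delta\beta)^*/\Delta$. This is the eigenvalue of least modulus of $D_\beta-T/\Delta$.

\begin{theorem}[Monotone environments]\label{thm:cpmono}
Let $T$ be monotone, and let each of $\beta,\mu$ be increasing or decreasing. Then, near equilibrium,
\[
\CP(\beta^\flat,\max\mu)\preceq\RE\preceq\CP(\max\beta,\mu^*).
\]
\end{theorem}

The maxima cannot be avoided by comparing point processes, because $X\preceq Y^\lambda$ forces $\lambda\ge\max\alpha$ \cite{Broman,Stover}. They can be avoided by comparing the infection processes directly. Let $\|w\|=\frac12\sum_j|w_j|$, let $e_i$ be the unit mass at $i$, and set
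\[
m(t)=\max_{i,j}\|(e_i-e_j)e^{tT}\|,\qquad \tau=\int_0^\infty m(t)\,dt.
\]
Write $\omega_\beta=\max\beta-\min\beta$ and $\omega_\mu=\max\mu-\min\mu$. With $a^+=\max(a,0)$, define
\[
\lambda_\pm=\big(\bar\beta\pm\tfrac12\tau\Delta\omega_\beta^2\big)^+(1\pm2\tau\omega_\mu),
\qquad
\delta_\pm=\big(\bar\mu\pm\tfrac12\tau\omega_\mu^2\big)^+(1\pm2\tau\Delta\omega_\beta).
\]

\begin{theorem}[Arbitrary environments]\label{thm:cpgen}
Let $T,\beta,\mu$ be arbitrary, with $\tau(\Delta\max\beta+\max\mu)\le1/8$. Then, near equilibrium,
\[
\CP(\lambda_-,\delta_+)\preceq\RE\preceq\CP(\lambda_+,\delta_-).
\]
\end{theorem}

For the generator $\gamma T$ the errors are $O(1/\gamma)$, and this order is optimal for such dominations (Remark \ref{rmk:order}). Let $\lambda_c$ be the critical value of $\CP(\lambda,1)$ on $\Z^d$.

\begin{corollary}[Survival and extinction]\label{cor}
Let the initial environment be arbitrary.
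\begin{enumerate}
\item[(i)] On $\Z^d$, under the hypotheses of Theorem \ref{thm:cpmono}, the CPMRE survives strongly if $\beta^\flat>\lambda_c\max\mu$ and goes extinct if $\max\beta\le\lambda_c\mu^*$.
\item[(ii)] On $\Z^d$, under the hypothesis of Theorem \ref{thm:cpgen}, it survives strongly if $\lambda_->\lambda_c\delta_+$ and goes extinct if $\lambda_+\le\lambda_c\delta_-$.
\item[(iii)] Let $G$ be infinite, and let $\lambda_1,\lambda_2$ be the critical values of $\CP(\lambda,1)$ for survival and for strong survival. For arbitrary $T,\beta,\mu$, the corresponding critical values of $u$ for the CPMRE with parameters $u\beta,\mu,\gamma T$ are $\lambda_i\bar\mu/\bar\beta+O(1/\gamma)$ as $\gamma\to\infty$.
\end{enumerate}
\end{corollary}

Broman's conjecture follows in the same way as (iii); see Remark \ref{rmk:broman}. The extinction criterion in (i) is Theorem 1.8(ii) of \cite{Stover} without DCM. Theorem 1.8(i) there asserts survival, under DCM, with $\beta^*$ in place of $\beta^\flat$. Its proof thins the $2d$ arrow processes entering a site separately. These share an environment, so the thinned processes need not be independent. The assertion is in fact false, even for $k=2$, where DCM always holds.

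\begin{proposition}\label{prop:counter}
There is a two-state CPMRE on $\Z$, with $\beta$ increasing and $\mu$ decreasing, which satisfies $\beta^*>\lambda_c\max\mu$ and goes extinct.
\end{proposition}

\section{Domination of Poisson processes by MMPPs}\label{sec:mmpp}

Write $D=D_\alpha$. Let $P_x$ be the law of $X$, extended linearly to nonnegative vectors $x$. We begin with two facts about $\alpha^*$.

\begin{lemma}\label{lem:eig}
For every initial law, $\lopt\le\alpha^*$. For the generator $\gamma T$, we have $\alpha^*=\bar\alpha-(c+o(1))/\gamma$ as $\gamma\to\infty$, where $c>0$ unless $\alpha$ is constant.
\end{lemma}

\begin{proof}
Let $h$ be the positive right eigenvector with $\max h=1$. The probability that $X$ has no point in $(0,t]$ is $xe^{t(T-D)}\mathbf1\ge e^{-\alpha^*t}xh$. If $Y^\lambda\preceq X$, this probability is at most $e^{-\lambda t}$ for all $t$, so $\lambda\le\alpha^*$.

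For the generator $\gamma T$ we have $v^*T=\gamma^{-1}v^*(D-\alpha^*I)\to0$, so $v^*\to\pi$. Choose $g$ with $-Tg=\alpha-\bar\alpha$. Then
\[
\alpha^*-\bar\alpha=-v^*Tg=-\gamma^{-1}\Cov_{v^*}(\alpha,g).
\]
The covariance tends to $c=\Cov_\pi(\alpha,g)=\frac12\sum_{i,j}\pi_iT_{ij}(g_j-g_i)^2$.
\end{proof}

The next lemma reduces domination to the extraction of one piece of a Poisson process.

\begin{lemma}\label{lem:regen}
Let $\sigma\in(0,\infty)$ be a stopping time of $Y^\lambda$, and let $X'$ be a copy of $X$ independent of $Y^\lambda$. Put
\begin{equation}\label{eq:tilde}
\widetilde X=\big(Y^\lambda\cap(0,\sigma]\big)\cup(\sigma+X').
\end{equation}
If $\widetilde X\preceq X$, then $Y^\lambda\preceq X$.
\end{lemma}

\begin{proof}
Let $X^{(n)}$ consist of $n$ independent copies of the stopped Poisson process, laid end to end and followed by an independent copy of $X$. Conditioning on the first $n$ pieces gives $X^{(n+1)}\preceq X^{(n)}$, so $X^{(n)}\preceq X$. By the strong Markov property, $X^{(n)}$ agrees with a Poisson process up to a time that tends to infinity with $n$. Domination is preserved under weak limits \cite{KKO}.
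\end{proof}

For general $T$ we find such a piece by looking into the future of $X$. Let $\theta_sX=\{t-s:t\in X,\ t>s\}$, and define a measure $C_X$ on pairs consisting of a time and a configuration by
\[
C_X(f)=\E\sum_{s\in X}f(s,\theta_sX).
\]
The following is an instance of Rost's filling scheme \cite{Rost}. We include a proof.

\begin{lemma}\label{lem:fill}
Let $X,\widetilde X$ be simple point processes on $(0,\infty)$ with finite mean numbers of points in bounded sets, and let $\widetilde X$ be almost surely nonempty. If $C_{\widetilde X}\le C_X$, then $\widetilde X\preceq X$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $(s,\theta_s\widetilde X)$ at the first point $s$ of $\widetilde X$, and let $g=d\nu/dC_X$. With the kernel $\Psi f(s,w)=\sum_{u\in w}f(s+u,\theta_uw)$, we have $C_{\widetilde X}=\nu+\nu\Psi$.

Given a measurable $q$ with values in $[0,1]$, mark each $s\in X$ independently with probability $q(s,\theta_sX)$. Let $R\le\infty$ be the first marked point. Let $r_q$ be the density, with respect to $C_X$, of
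\[
f\mapsto\E\sum_{s\in X}f(s,\theta_sX)\prod_{u\in X,\,u<s}\big(1-q(u,\theta_uX)\big).
\]
On $\{R<\infty\}$ the pair $(R,\theta_RX)$ has law $\nu_q=qr_qC_X$. Counting the points after $R$ gives $(1-r_q)C_X=\nu_q\Psi$.

The density $r_q$ is decreasing in $q$. Set $q_0=0$ and $q_{n+1}=\min(1,g/r_{q_n})$, read as $1$ where $r_{q_n}=0$. Then $q_n$ increases to a limit $q$, and $r_{q_n}\downarrow r_q$ by dominated convergence. Hence $qr_q=\min(r_q,g)$ almost everywhere. In particular $\nu_q\le\nu$, so
\[
(1-r_q+g)C_X=\nu_q\Psi+\nu\le C_{\widetilde X}\le C_X.
\]
Thus $r_q\ge g$, and $\nu_q=\nu$. It follows that $X\cap[R,\infty)$ has the law of $\widetilde X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}

Necessity is in Lemma \ref{lem:eig}. For sufficiency, note that $x\preceq y$ implies $P_x\preceq P_y$, because the two chains can be coupled in order and $\alpha$ is increasing. We may therefore take $x=v^*$.

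Under $P_{v^*}$, the first arrival occurs in $dt$ with the environment in state $j$ with probability
\[
(v^*e^{t(T-D)})_j\,\alpha_j\,dt=\alpha^*e^{-\alpha^*t}\,dt\cdot y_j,\qquad y=v^*D/\alpha^*.
\]
So $X$ consists of a point at an exponential time of rate $\alpha^*$, followed by an independent sample from $P_y$. For increasing $f$ we have $yf-v^*f=\Cov_{v^*}(\alpha,f)/\alpha^*\ge0$. Hence $v^*\preceq y$ and $P_{v^*}\preceq P_y$. Lemma \ref{lem:regen} now applies with $\lambda=\alpha^*$ and with $\sigma$ the first point of $Y^\lambda$. In effect, the environment is pushed back down to $v^*$ after each arrival, so no other conditional law has to be controlled.

For the last assertion, let $f=\mathbf1_{\{j>\ell\}}$ with $0\le\ell<k-1$. Since $v^*T=v^*(D-\alpha^*I)$,
\[
\pi f-v^*f=\int_0^\infty v^*Te^{tT}f\,dt=\int_0^\infty\Cov_{v^*}(\alpha,e^{tT}f)\,dt.
\]
The integrand is continuous and nonnegative, and it is positive at $t=0$ when $\alpha$ is not constant. The resulting $k-1$ strict inequalities persist in a neighborhood of $\pi$. \qed

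\subsection{Proof of Theorem \ref{thm:gen}}

We start with (i). The $n$th factorial moment density of $X$ is the continuous function $\E_\pi\prod_i\alpha(B_{t_i})$, and that of $Y^\lambda$ is $\lambda^n$. These are ordered if $Y^\lambda\subset X$. Together with Lemma \ref{lem:eig}, this gives the upper bound. If $\alpha_j>0$ and $c=\inf_t(e^{tT})_{jj}\in(0,\pi_j]$, then $\rho\ge c\alpha_j>0$.

For the lower bound, let $a=\max\alpha$ and $\lambda=\rho\kappa(L)e^{-aL}$. Let $\sigma$ be the first time at which $Y^\lambda$ has had a point and time $L$ has passed since its latest point. Define $\widetilde X$ by \eqref{eq:tilde}. Let $Q$ be the law of the process defined by \eqref{eq:tilde} with $\sigma$ replaced by $\inf\{t\ge L:Y^\lambda\cap(t-L,t]=\varnothing\}$. This is the law of the future of $\widetilde X$ seen from a Poisson point preceding $\sigma$. Stationarity of $X$ and the Mecke formula for $Y^\lambda$ give
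\[
C_X=ds\otimes P_{\pi D},\qquad
C_{\widetilde X}=ds\otimes\big[\PP(\sigma>s)\,\lambda Q+\PP(\sigma\le s)\,P_{\pi D}\big].
\]
By Lemmas \ref{lem:regen} and \ref{lem:fill}, it suffices to prove that $\lambda Q\le P_{\pi D}$ as measures.

Decompose a configuration according to the gaps $g_1,\dots,g_n\le L$, $n\ge0$, that precede its first gap longer than $L$, measuring the first gap from $0$. Put $t=g_1+\dots+g_n+L$. The joint measure of these gaps and of the configuration after time $t$ is $\lambda^{n+1}e^{-\lambda t}\,dg\otimes P_\pi$ under $\lambda Q$. Under $P_{\pi D}$ it is $dg\otimes P_y$, where
\[
y=\pi D\,e^{g_1(T-D)}D\cdots e^{g_n(T-D)}D\,e^{L(T-D)}.
\]
Entrywise, $e^{s(T-D)}\ge e^{-as}e^{sT}$. The vector $\pi De^{g_1T}D\cdots e^{g_nT}D$ has total mass at least $\rho^{n+1}$, and each row of $e^{LT}$ is at least $\kappa(L)\pi$. Since $t\le(n+1)L$ and $\kappa(L)\le1$,
\[
y\ge e^{-at}\rho^{n+1}\kappa(L)\,\pi\ge\lambda^{n+1}\pi.
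\]
This proves (i).

There are $c,C>0$ with $\kappa(L)\ge1-Ce^{-cL}$. For the generator $\gamma T$, $\kappa(L)$ becomes $\kappa(\gamma L)$. Taking $L=\log\gamma/(c\gamma)$ in (i), and using Lemma \ref{lem:eig}, proves (ii).

Part (iii) is a relative of the Blakley--Roy inequality \cite{BR}, and we use the logarithmic method of \cite{LiSz}. Taking $n=1$ shows that $\rho\le\bar\alpha$. Now fix $t_1<\dots<t_n$. For $i<n$ let
\[
Z_i=B_{(t_i+t_{i+1})/2},\qquad M_i=e^{(t_{i+1}-t_i)T/2},\qquad u_i=M_i\alpha>0.
\]
Let $\widehat\E$ denote expectation after weighting the stationary law by $\prod_{i\le n}\alpha(B_{t_i})\big/\big(\bar\alpha\prod_{i<n}u_i(Z_i)\big)$. Under this weighting, $B_{t_1},Z_1,B_{t_2},\dots$ is a Markov chain with initial law $\pi D/\bar\alpha$ and with alternating transition probabilities $M_i(j,l)$ and $M_i(l,j)\alpha_j/u_i(l)$. By reversibility and induction, each $B_{t_i}$ has law $\pi D/\bar\alpha$ and each $Z_i$ has law $\pi D_{u_i}/\bar\alpha$. Since $\pi u_i=\bar\alpha$, convexity of $u\log u$ gives $\widehat\E\log u_i(Z_i)=\pi(u_i\log u_i)/\bar\alpha\ge\log\bar\alpha$. By Jensen's inequality,
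\[
\E_\pi\prod_{i\le n}\alpha(B_{t_i})=\bar\alpha\,\widehat\E\prod_{i<n}u_i(Z_i)\ge\bar\alpha^n.
\]

For (iv), let $B$ step from $j$ to $j+1$ modulo $k$ at rate one, and let $\alpha=\mathbf1_{\{0\}}$. Then $\bar\alpha=1/k$, and the case $n=2$ of the definition gives $(\rho/\bar\alpha)^2\le k(e^{tT})_{00}$ for all $t>0$. For $k=3$ the right side is $1+2e^{-3t/2}\cos(\sqrt3t/2)$, which takes values below one. For general $k$, let $N$ be Poisson with mean $k/2$. Then
\[
(e^{kT/2})_{00}\le\PP(N=0)+\PP(N\ge k)\le e^{-k/2}+2^{-k}e^{k/2},
\]
so $\rho/\bar\alpha\to0$ as $k\to\infty$. By (ii), $\lopt/\alpha^*\to\rho/\bar\alpha$ when these chains are sped up. \qed

\begin{remark}
We have not determined $\lopt$ at a fixed speed for general $T$. In particular, we do not know whether $\lopt=\alpha^*$ for every stationary reversible environment. Part (iii) gives this only asymptotically.
\end{remark}

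\section{Survival and extinction criteria}\label{sec:cp}

\subsection{Timelines}

The \emph{timeline} of a site $x$ consists of its recovery marks and of the arrows pointing to it. To construct it, lay down Poisson candidate recovery marks at rate $\max\mu$ and Poisson candidate arrows from each neighbor at rate $\max\beta$, independently of each other and of $B^x$. Keep a candidate at time $t$ with probability $\mu(B^x_t)/\max\mu$ or $\beta(B^x_t)/\max\beta$, respectively. If the initial environments are independent, then so are the timelines.

A site is infected at time $t$ if it is reached from the initial set by a path that moves forward in time, crosses finitely many arrows and meets no recovery mark. A \emph{standard} $(\lambda,\delta)$ timeline has independent Poisson arrows of rate $\lambda$ from each neighbor and Poisson recovery marks of rate $\delta$. Independent standard timelines produce $\CP(\lambda,\delta)$.

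\subsection{Proofs of Theorem \ref{thm:cpmono} and Corollary \ref{cor}}

Reversing the order of $S$ preserves monotonicity of $T$, and an MMPP with constant rates is Poisson. Hence Theorem \ref{thm:mono} gives $Y^{\alpha^*}\preceq X$ for both $\alpha=\mu$ and $\alpha=\Delta\beta$, for all initial laws close to $\pi$.

For the upper bound, thin the recovery marks at each site to a Poisson process of rate $\mu^*$, using only those marks and fresh randomness. The result is independent of the candidate arrows. Together they form a standard $(\max\beta,\mu^*)$ timeline with more arrows and fewer recoveries.

For the lower bound, add fictitious neighbors so that $x$ has $\Delta$ incoming arrow processes. Their union is an MMPP with rates $\Delta\beta$. Each of its points is labeled by a neighbor, and the labels are uniform, independent, and independent of the times. Thin the union to a Poisson process of rate $(\Delta\beta)^*$, using only the times and fresh randomness. The labels split it into $\Delta$ independent Poisson processes of rate $\beta^\flat$. With the candidate recovery marks, these form a standard $(\beta^\flat,\max\mu)$ timeline with fewer arrows and more recoveries. Theorem \ref{thm:cpmono} follows.

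We turn to the corollary, assuming Theorem \ref{thm:cpgen} for now. As in \cite{Stover}, we wait for the environment to relax. By conditioning, we may assume that the initial environment is deterministic. Choose $s$ with $m(s)\le\epsilon$. Let $A^-$ be the set of initially infected sites with no candidate recovery by time $s$. Let $A^+$ be the set of sites reachable by time $s$ along candidate arrows, ignoring recoveries. The infected set at time $s$ lies between $A^-$ and $A^+$. The first set is nonempty with positive probability, and the second is almost surely finite. Both are independent of the variables $B^x_s$, which are independent with laws within $\epsilon$ of $\pi$. The dominations therefore apply to the processes started from $A^\pm$ at time $s$. Consequently, survival or strong survival of the lower contact process passes to the CPMRE, and so does extinction of the upper one.

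On $\Z^d$, $\CP(\lambda,\delta)$ survives strongly if $\lambda>\lambda_c\delta$ and goes extinct if $0<\lambda\le\lambda_c\delta$ \cite{BG,SIS}. This proves (i) and (ii). In (iii), $\tau$ is proportional to $1/\gamma$. For $u$ in a bounded interval, Theorem \ref{thm:cpgen} thus applies once $\gamma$ is large, and $\lambda_\pm/\delta_\mp=u\bar\beta/\bar\mu+O(1/\gamma)$ uniformly. Since $\lambda_1,\lambda_2$ are finite and both kinds of survival are monotone in $u$, (iii) follows. \qed

\begin{remark}\label{rmk:broman}
In Broman's model, $\beta\equiv1$ and $\mu=(\delta_0,\delta_1)$, and the environment is resampled at rate $\gamma$, taking the value $1$ with probability $p$. Here $\tau=1/\gamma$ for every $p$, so $\delta_\pm/\lambda_\mp=\delta_0+p(\delta_1-\delta_0)+O(1/\gamma)$ uniformly in $p$. Let $\delta_c$ be either of the two critical values of $\CP(1,\delta)$ on $G$, and suppose that $\delta_0<\delta_c<\delta_1$. Then the corresponding critical value of $p$ is
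\[
\frac{\delta_c-\delta_0}{\delta_1-\delta_0}+O(1/\gamma).
\]
This is the limit conjectured in \cite{Broman}.
\end{remark}

\subsection{A two-state model: proof of Proposition \ref{prop:counter}}

On $\Z$, for $K\ge1$, take
\[
\beta=(0,K),\qquad\mu=(1,0),\qquad T_{01}=\gamma=2\lambda_c+K^{-1/2},\qquad T_{10}=K.
\]
The matrix $D_\beta-T$ has determinant $\gamma K$ and trace $\gamma+2K$. Hence
\[
\beta^*\ge\frac{\gamma K}{\gamma+2K}\ge\frac\gamma2-\frac{\gamma^2}{4K}>\lambda_c
\]
for large $K$. We show that this CPMRE, denoted $\eta^K$, goes extinct for large $K$.

Call a sojourn in state $1$ a \emph{flash}. A flash contains an arrow from a given neighbor with probability $1/2$, and from at least one of the two neighbors with probability $2/3$. Let $\zeta$ be the process with recovery rate one and instantaneous flashes at rate $2\lambda_c$. Its infection rate is $\lambda_c$ at a site with one infected neighbor and $4\lambda_c/3$ at a site with two. Let $\xi$ be $\CP(\lambda_c,1)$, and start both processes from $(-\infty,0]$.

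\emph{Step 1: the right edge of $\zeta$ has negative speed.} We use two facts about $\xi$. First, its edge speed vanishes: $\E\max\xi_N/N\to0$ \cite[Chapter VI, Sections 2 and 3]{IPS}. The second is due to Durrett \cite{Durrett}: adding $a+1$ to an infinite initial set $A$ with maximum $a$ increases the mean of $\max\xi_t$ by at least one. Indeed, by additivity the increase of the maximum is at least
\[
\big(\max\xi_t^{\{a+1\}}-\max\xi_t^{(-\infty,a]}\big)^+=\max\xi_t^{(-\infty,a+1]}-\max\xi_t^{(-\infty,a]},
\]
which has mean one.

Couple $\zeta\subset\xi$ using common recovery marks and three kinds of infection marks. Type I marks have rate $\lambda_c$ and act if some neighbor is infected. Types II and III have rates $\lambda_c/3$ and $2\lambda_c/3$ and act if both neighbors are infected. Only $\xi$ uses type III. For integers $0\le j\le N$, let $R_j$ be the right edge at time $N$ when type III marks are used only after time $j$. These variables are integrable. They are bounded above by a Poisson variable, and below by the rightmost site $x^-\le0$ with no recovery mark in $[0,N]$.

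Let $a=\max\zeta_j$. With a probability $c>0$ not depending on $j$, the marks on $\{a,\dots,a+3\}$ during $[j,j+1]$ are exactly the following, in order: type I at $a+1$, type I at $a+2$, recovery at $a+1$, type III at $a+1$, recovery at $a+2$. The edge at time $j+1$ is then $a+1$ if type III marks are used and $a$ if they are not. Durrett's inequality and monotonicity give $\E R_j-\E R_{j+1}\ge c$. Summing over $j<N$ yields $\E\max\zeta_N\le\E\max\xi_N-cN$. We fix $N$ with $\E\max\zeta_N<-1$.

\emph{Step 2: passage to large $K$.} Start $\eta^K$ from $(-\infty,0]$ with every environment in state $1$. Couple all values of $K$ as follows. At each site, the sojourns in state $0$ have lengths $E_i/\gamma$, $i\ge1$, for fixed standard exponentials $E_i$. The flashes, with their arrows, are fixed samples for $K=1$, compressed in time by the factor $K$. The recovery marks form a fixed rate-one Poisson process and are ignored during flashes.

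Let $H$ be the number of consecutive sites $1,2,\dots$ whose initial flash contains an arrow from the left. Then $\E H=1$. Build a copy $\zeta'$ of $\zeta$, started from $(-\infty,H]$, by placing the subsequent flashes at the times $(E_1+\dots+E_i)/(2\lambda_c)$. Let $x^+$ be the leftmost positive site whose initial flash has no arrows and for which $E_1>(2\lambda_c+1)N$.

Up to time $N$, in all these processes, $x^-$ stays infected and $x^+$ stays healthy. The right edges therefore lie between these two integrable variables and depend only on the sites between them. Almost surely, as $K\to\infty$, the noninitial flashes at those sites shrink to distinct times, which differ from $0$, from $N$ and from the recovery times. Thus $\max\eta_N^K\le\max\zeta'_N$ for all large $K$. By Fatou's lemma,
\[
\limsup_{K\to\infty}\E\max\eta^K_N\le1+\E\max\zeta_N<0.
\]

\emph{Step 3: extinction.} Fix a large $K$, so that the variable $W=\max\eta_N^K$ of Step 2 has negative mean. The CPMRE is monotone in its initial infected set and in its initial environment. Start it from any finite set. As long as it is nonempty, the increment of its right edge over $[jN,(j+1)N]$ is, given the past, stochastically at most $W$. On survival, the right edge at times $jN$ therefore tends to $-\infty$, by the strong law of large numbers. By symmetry the left edge tends to $+\infty$. Survival thus has probability zero. \qed

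\subsection{A three-state model}

Section 3.4 of \cite{Stover} considers $\beta=(0,\lambda,2\lambda)$ and $\mu=(2,1,0)$ on $\Z^d$, with $T_{01}=T_{21}=\gamma$, $T_{10}=T_{12}=\gamma/2$ and no other transitions. Here $\mu^*=1+\gamma-\sqrt{1+\gamma^2}$. Corollary \ref{cor}(i) gives extinction for $\lambda\le\lambda_c\mu^*/2$ at every speed, whereas DCM requires $\gamma\ge1$.

The extinction and survival thresholds stated in \cite{Stover} tend to $\lambda_c/2$ and $2\lambda_c$ as $\gamma\to\infty$, and the range between them is left open there. Since $\pi=(\frac14,\frac12,\frac14)$, we have $\bar\beta=\lambda$ and $\bar\mu=1$. Corollary \ref{cor}(iii) shows that the critical value is $\lambda_c+O(1/\gamma)$.

\section{Replacing one timeline at a time}\label{sec:rep}

We prove Theorem \ref{thm:cpgen} by exchanging the timelines for standard ones, one site at a time, as in Lindeberg's method. Each exchange uses a perturbed test function, a device familiar from averaging theory. The perturbation is given a fixed sign, and this lets monotonicity absorb all interaction with the other sites.

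Let $G$ be finite and fix an initial infected set. Let $F$ be an increasing function of the configurations at finitely many positive times. Fix a site $x$ and a realization of all the other timelines. Write $\chi_t\in\{0,1\}$ for the state of $x$ and $n_t$ for its number of infected neighbors. The whole process up to time $t$ is then a function of $(\chi_s)_{s\le t}$, and we work in the filtration generated by $\chi$. Let $\E$ and $\E_{\lambda,\delta}$ denote expectation when $x$ has a CPMRE timeline and a standard $(\lambda,\delta)$ timeline, respectively. For real $z$, put
\[
f_t(z)=\lambda n_t(1-z)-\delta z.
\]

\begin{lemma}\label{lem:rep}
Let $\sg\in\{-1,1\}$. Let $z_t$ be a bounded, adapted, right-continuous and piecewise $C^1$ process which jumps only when $\chi$ does, with $z_0=\chi_0$. Suppose that $z_t-\int_0^tb_s\,ds$ is a martingale for a bounded adapted process $b$, and that
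\[
\sg(z_t-\chi_t)\ge0,\qquad \sg\big(b_t-f_t(z_t)\big)\le0.
\]
Then $\sg(\E F-\E_{\lambda,\delta}F)\le0$.
\end{lemma}

\begin{proof}
Call a time \emph{external} if $F$ samples it or if another timeline has a mark at it. Up to the last sampling time, the external times form a finite deterministic set. Almost surely $\chi$ jumps at none of them. Let $U_t$ record the current states of the other sites and the samples taken so far. It changes only at external times, by a rule $U_t=\Theta_t(U_{t-},\chi_t)$ that is increasing in both arguments. Also, $n_t$ is a function of $U_t$.

For $i\in\{0,1\}$, let $V_t(u,i)$ be the mean of $F$ when the process starts from $(U_t,\chi_t)=(u,i)$ and $x$ has a standard timeline after time $t$. The construction by paths shows that $V_t$ is increasing in $u$ and in $i$. Put $\Gamma_t(u)=V_t(u,1)-V_t(u,0)\ge0$, and extend $V_t$ to all real $z$ by $V_t(u,z)=V_t(u,0)+z\Gamma_t(u)$.

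Between external times,
\[
\partial_tV_t(U_t,z)=-f_t(z)\,\Gamma_t(U_t).
\]
For $z=0,1$ this is the backward equation, and both sides are affine in $z$. Hence $V_t(U_t,z_t)$ has drift $\Gamma_t(U_t)\big(b_t-f_t(z_t)\big)$ between external times.

At an external time, write $u_i=\Theta_t(U_{t-},i)$, so that $u_0\le u_1$. Then
\[
V_{t-}(U_{t-},z_t)=(1-z_t)V_t(u_0,0)+z_tV_t(u_1,1).
\]
The jump of $V_t(U_t,z_t)$ is therefore
\[
\begin{cases}
(1-z_t)\big[V_t(u_1,0)-V_t(u_0,0)\big]&\text{if }\chi_t=1,\\
-z_t\big[V_t(u_1,1)-V_t(u_0,1)\big]&\text{if }\chi_t=0.
\end{cases}
\]
In both cases it is a nonnegative multiple of $\chi_t-z_t$. Thus $\sg V_t(U_t,z_t)$ is a supermartingale. Its initial value is $\sg\E_{\lambda,\delta}F$, and its value at the last sampling time is $\sg F$.
\end{proof}

To construct $z$, we need the jump rates of $\chi$ in its own filtration. Let $p_t$ be the law of $B^x_t$ given $(\chi_s)_{s\le t}$. Then $\chi$ jumps up at rate $n_tp_t\beta$ and down at rate $p_t\mu$. Let $a_t$ be the time since the last jump of $\chi$. We put $a_t=\infty$ before the first jump, and $m(\infty)=0$.

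\begin{lemma}\label{lem:filter}
There is an $\epsilon>0$, depending only on $T,\beta,\mu,\Delta$, such that $\|p_0-\pi\|\le\epsilon$ implies
\begin{align*}
|p_t\beta-\bar\beta|&\le\omega_\beta\, m(a_t)+\tfrac12\tau\Delta\omega_\beta^2&&\text{when }\chi_t=0,\\
|p_t\mu-\bar\mu|&\le\omega_\mu\, m(a_t)+\tfrac12\tau\omega_\mu^2&&\text{when }\chi_t=1.
\end{align*}
\end{lemma}

\begin{proof}
Let $r_t=n_t\beta$ if $\chi_t=0$, and $r_t=\mu$ if $\chi_t=1$. Between jumps, $p_t$ is the normalization of a solution of $y'=y(T-D_{r_t})$. This is the usual filter for an MMPP \cite[Example 10.3(e)]{DVJ}, applied on each interval where $r$ is constant. Thus
\[
p_t'=p_tT-w_t,\qquad w_t=p_tD_{r_t}-(p_tr_t)\,p_t.
\]
The vector $w_t$ has total mass zero. Its norm is half the mean absolute deviation of $r_t$ under $p_t$, so $\|w_t\|\le(\max r_t-\min r_t)/4$. Let $s$ be the last jump time, or $0$ if there is none. Then
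\[
p_t-\pi=(p_s-\pi)e^{(t-s)T}-\int_s^tw_ue^{(t-u)T}\,du.
\]
A vector $w$ of mass zero satisfies $\|we^{tT}\|\le m(t)\|w\|$ and $|wg|\le(\max g-\min g)\|w\|$. Therefore $\|p_t-\pi\|$ is at most $m(a_t)+\epsilon+\tau\Delta\omega_\beta/4$ when $\chi_t=0$, and at most $m(a_t)+\epsilon+\tau\omega_\mu/4$ when $\chi_t=1$. Choose $\epsilon$ no larger than whichever of $\tau\Delta\omega_\beta/4$ and $\tau\omega_\mu/4$ are positive. For a constant rate vector the claimed bound is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cpgen}}

Fix $\sg\in\{-1,1\}$ and take $(\lambda,\delta)=(\lambda_\sg,\delta_{-\sg})$. Set
\[
c_0=2\Delta\omega_\beta,\qquad c_1=2\omega_\mu,\qquad J(a)=\int_a^\infty m(s)\,ds,\qquad z_t=\chi_t+\sg\,c_{\chi_t}J(a_t).
\]
Then $z_0=\chi_0$ and $\sg(z_t-\chi_t)\ge0$. The hypothesis gives $c_0\tau,c_1\tau\le1/4$. It also gives $\lambda\le2\max\beta$ and $\delta\le2\max\mu$, and hence $\tau(\Delta\lambda+\delta)\le1/4$. Since $m$ is submultiplicative, $J(a)\le\tau m(a)$. Abbreviating $J=J(a_t)$ and $m=m(a_t)$, we obtain
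\begin{equation}\label{eq:J}
(\lambda n_t+\delta)J\le m/4.
\end{equation}

Suppose that $\chi_t=0$. Between jumps $z$ has derivative $-\sg c_0m$, and at rate $n_tp_t\beta$ it jumps from $\sg c_0J$ to $1+\sg c_1\tau$. Its drift $b_t$ therefore satisfies
\[
\sg\big(b_t-f_t(z_t)\big)=-c_0m+\sg n_t\big[(1+\sg c_1\tau)p_t\beta-\lambda\big]+(\lambda n_t+\delta-n_tp_t\beta)\,c_0J.
\]
By Lemma \ref{lem:filter}, the definition of $\lambda_\sg$ and the inequality $p_t\beta\ge0$, the middle term is at most $\frac54\Delta\omega_\beta m=\frac58c_0m$. By \eqref{eq:J}, the last term is at most $\frac14c_0m$. The sum is nonpositive.

Suppose that $\chi_t=1$. Now $z$ has derivative $-\sg c_1m$, and at rate $p_t\mu$ it jumps from $1+\sg c_1J$ to $\sg c_0\tau$. So
\[
\sg\big(b_t-f_t(z_t)\big)=-c_1m+\sg\big[\delta-(1-\sg c_0\tau)p_t\mu\big]+(\lambda n_t+\delta-p_t\mu)\,c_1J.
\]
In the same way, the middle term is at most $\frac54\omega_\mu m=\frac58c_1m$ and the last is at most $\frac14c_1m$. The sum is again nonpositive.

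Lemma \ref{lem:rep} thus applies for every realization of the other timelines. Since the timelines are independent, we can replace them one after another by standard ones. On any finite graph this shows that the mean of $F$ for the CPMRE lies between its means for $\CP(\lambda_-,\delta_+)$ and $\CP(\lambda_+,\delta_-)$.

On an infinite graph, each process is the increasing limit of its restrictions to finite subgraphs, because infection paths are finite. The inequalities therefore hold for every increasing function of the states at finitely many space-time points. Strassen's theorem \cite[Chapter II, Theorem 2.4]{IPS} provides couplings that are ordered at all sites and all rational times. Right continuity at each site extends the order to all times. \qed

\begin{remark}\label{rmk:order}
If $\RE\preceq\CP(\lambda,\delta)$, then comparing the probabilities that a given site stays infected up to time $t$ yields $\delta\le\mu^*$, as in Lemma \ref{lem:eig}. For nonconstant $\mu$ and the generator $\gamma T$, that lemma gives $\mu^*=\bar\mu-(c+o(1))/\gamma$ with $c>0$. Hence the errors in Theorem \ref{thm:cpgen} cannot all be improved to $o(\tau)$.
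\end{remark}

\end{document}
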